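\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Sextic double solids via resultants}
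\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Park that
$\QQ$-factorial nodal sextic double solids are birationally
super-rigid. Smooth points and nodes are both excluded by a single
estimate for the order of a resultant.
\end{abstract}

\maketitle

We work over $\CC$, except in Remark~\ref{remark-fields}. By a
variety we mean a normal projective variety.

\section{Introduction.}

Iskovskikh and Manin showed in \cite{IsMa71} that a smooth quartic
$3$-fold is not rational by bounding the singularities of linear
systems on it. Their argument gives a much stronger property, which
we state in the form used in \cite{ChPa10}.

\begin{definition}
\label{definition-super-rigid} Let $V$ be a Fano variety with
terminal $\QQ$-factorial singularities and $\Pic(V)\cong\ZZ$. We call
$V$ birationally super-rigid if
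\begin{enumerate}
\item no variety $Y$ birational to $V$ has a surjective morphism
$\tau:Y\to Z$ with connected fibers and $0<\dim(Z)<\dim(Y)$ whose
general fiber is smooth of Kodaira dimension $-\infty$;
\item every birational map from $V$ to a terminal $\QQ$-factorial
Fano variety with Picard group $\ZZ$ is an isomorphism; in
particular, $\Bir(V)=\Aut(V)$.
\end{enumerate}
\end{definition}

A nodal sextic double solid is a double cover $\pi:X\to\PP^3$
branched over a sextic surface $S$ whose singular points, if any, are
simple double points. It is a terminal Fano $3$-fold with
$-K_X\sim\pi^*(\OOO_{\PP^3}(1))$ and $-K_X^3=2$. Its birational
super-rigidity was established by Iskovskikh in the smooth case
\cite{Is80} and by Pukhlikov in the case of one node \cite{Pu97}.
The general case is the main theorem of Cheltsov and Park
\cite{ChPa10}:

\begin{theoremA}
Every $\QQ$-factorial nodal sextic double solid is birationally
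super-rigid.
\end{theoremA}

\begin{corollaryA}
Such a $3$-fold is birational neither to $\PP^3$ nor to a conic
bundle.
\end{corollaryA}

The $\QQ$-factoriality cannot be dropped, since the double cover
branched over the Barth sextic is rational (see \cite{ChPa10}).
However, it is needed only to deduce Theorem~A from the following
statement, which is also what the argument of \cite{ChPa10}
establishes.

\begin{theoremB}
Let $X$ be a nodal sextic double solid and let $\MMM\subset|-nK_X|$,
$n\geq 1$, be a linear system without fixed components. Then the pair
$(X,\frac1n\MMM)$ is canonical.
\end{theoremB}

The difficulty in Theorem~B lies in the divisors over $X$ that are
contracted to points, since arbitrarily many blow ups may be needed
to reach them. Three ways of treating them are known.

The first is inversion of adjunction, obtained from Kawamata--Viehweg
vanishing through the connectedness principle. In \cite{ChPa10},
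following Corti \cite{Co00}, it is combined at smooth points with an
inequality on surfaces that is proved by induction on blow ups, and
at nodes with a further vanishing argument on a quadric. The shortest
version known to us is that of Chang, Chen, and Okada \cite{CCO26}.
They apply inversion of adjunction, pass to a smooth finite cover of
the hyperplane section, and use Corti's inequality there. Their
argument is written for $cD$ and $cE$ points, but it works equally
well for nodes. The second way is to follow the cycle $\MMM^2$
through the tower of blow ups and to count paths in the associated
graph (see \cite{Pu00}). It is used in Section~7 of \cite{ChPa10} and
in \cite{KOPP24}, where Theorem~A is extended to $cA_1$ points. The
third way relies on the classification of divisorial contractions
(see \cite{KOP25}).

Our proof uses none of these. We factor the equations of two members
of $\MMM$, and their resultant, over a field of Puiseux series.
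Comparing the roots gives Proposition~\ref{proposition-resultant},
which contains the $4n^2$-inequality of \cite{Pu00} and \cite{Co00}.
At a node we apply the same proposition after extracting the square
root of one coordinate. Thus the local analysis needs no vanishing
theorem, no minimal model program, and no induction on blow ups. Its
main tools are the Weierstrass preparation theorem and the
Newton--Puiseux theorem. We do not treat the more general
singularities of \cite{KOPP24} and \cite{KOP25}.

To our knowledge, the proofs of
Proposition~\ref{proposition-resultant} and Lemma~\ref{lemma-node}
are new, but they have close relatives. Roots of Weierstrass
polynomials are used to study log canonical thresholds in
\cite{PhSt00} and \cite{Mu08}. Projection of a complete intersection
onto a hypersurface is used for the same purpose in \cite{dFEM03}. On
surfaces, the relations between Puiseux series, intersection numbers,
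and discrepancies are developed in \cite{FaJo04}. On a hyperplane
section, our square root restricts to the cover used in \cite{CCO26}.
The remaining steps are not new, and we prove them for completeness.
Proposition~\ref{proposition-Noether-Fano} is the classical
N\"other--Fano argument. Lemmas~\ref{lemma-line},
\ref{lemma-line-in-S}, and \ref{lemma-line-not-in-S} are a shortened
form of the exclusion of curves in Section~3 of \cite{ChPa10}, whose
separate treatment of curves in the smooth locus is not needed.

\begin{remark}
\label{remark-fields} As in \cite{ChPa10}, we obtain Theorem~A over
every field $\FF$ of characteristic zero, assuming $\QQ$-factoriality
only over $\FF$. Indeed, Theorem~B has no factoriality hypothesis,
and it holds over $\overline{\FF}$ by the Lefschetz principle. The
proof of Proposition~\ref{proposition-Noether-Fano} works over $\FF$
if the general fiber is replaced by the generic one. Its hypothesis
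on $\Cl(X)$ is checked as at the end of
Section~\ref{section-rigidity}, because being Cartier can be tested
over $\overline{\FF}$ and $\Pic(X)$ embeds in
$\Pic(X_{\overline{\FF}})$.
\end{remark}

\section{Movable linear systems and local inequalities.}
\label{section-local}

Let $X$ be a terminal Gorenstein $3$-fold and $f:W\to X$ a birational
morphism with $W$ smooth. For an $f$-exceptional prime divisor $E$,
let $a(E)$ be its coefficient in $K_W-f^*(K_X)$. A linear system
$\MMM$ of Cartier divisors on $X$ is movable if it has no fixed
components. We write $\ord_E(\MMM)$ for the coefficient of $E$ in the
pull back of a general member. The pair $(X,\frac1n\MMM)$ is
canonical if $\ord_E(\MMM)\le n\,a(E)$ for all such $f$ and $E$.

We first recall why this condition gives super-rigidity.

\begin{proposition}
\label{proposition-Noether-Fano} Let $X$ be a terminal Gorenstein
Fano $3$-fold with $\Cl(X)=\ZZ K_X$. If $(X,\frac1n\MMM)$ is
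canonical for every $n\geq1$ and every movable $\MMM\subset|-nK_X|$,
then $X$ is birationally super-rigid.
\end{proposition}

\begin{proof}
Let $\rho:X\dasharrow Y$ be a birational map, where $Y$ is either a
fibration or a Fano variety as in
Definition~\ref{definition-super-rigid}. In the first case, let $A$
be the pull back to $Y$ of a very ample divisor on $Z$. In the second
case, let $A=-rK_Y$ be very ample. Resolve $\rho$ by birational
morphisms $f:W\to X$ and $g:W\to Y$ with $W$ smooth. The system
$\MMM=f_*|g^*(A)|$ is movable and lies in $|-nK_X|$ for some
$n\geq1$. By assumption,
$$
nK_W+g^*(A)\sim N:=\sum_{E}\big(n\,a(E)-\ord_E(\MMM)\big)E\geq0,
$$
where $E$ runs over the $f$-exceptional prime divisors.

In the first case, restricting $N$ to a general fiber of
$\tau\circ g$ gives an effective pluricanonical divisor on a smooth
variety of Kodaira dimension $-\infty$. This is impossible.

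In the second case, $Y$ is terminal, so $rK_W+g^*(A)\sim N'$ for an
effective divisor $N'$ whose components are exactly the
$g$-exceptional prime divisors. Both $g_*(N)\sim(n-r)K_Y$ and
$f_*(N')\sim(r-n)K_X$ are effective, so $n=r$. An effective
exceptional divisor does not move, hence $N=N'$. Thus every
$g$-exceptional divisor is $f$-exceptional. Each of $f$ and $g$
contracts exactly $\operatorname{rank}(\Pic(W))-1$ prime divisors, so
$\rho$ is an isomorphism in codimension one. It therefore identifies
the anticanonical rings of $X$ and $Y$, and is an isomorphism.
\end{proof}

To estimate $\ord_E(\MMM)$, we work in the field of Puiseux series
$$
\KK=\bigcup_{l\geq1}\kappa((t^{1/l})),
$$
where $\kappa$ is an algebraic closure of the fraction field of
$\CC[[s_1,s_2]]$. The field $\KK$ is algebraically closed by the
Newton--Puiseux theorem. Let $v$ denote the order in $t$. The
derivations $\partial/\partial s_1$ and $\partial/\partial s_2$
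extend to $\kappa$ and act on $\KK$ coefficientwise. For
$\xi,\eta,\zeta\in\KK$, put
$$
J(\xi,\eta,\zeta)=t\,\det\frac{\partial(\xi,\eta,\zeta)}{\partial(t,s_1,s_2)}.
$$
This expression is alternating and is a derivation in each argument.
None of the operators $t\,\partial/\partial t$,
$\partial/\partial s_1$, $\partial/\partial s_2$ decreases $v$, so
\begin{equation}
\label{equation-Jacobian}
v(\xi)+v(\eta)+v(\zeta)\le v\big(J(\xi,\eta,\zeta)\big).
\end{equation}
Elements of positive order can be substituted into power series over
$\CC$, and the chain rule holds for such substitutions.

The next result is the main step of the proof.

\begin{proposition}
\label{proposition-resultant} Let $F,G\in\CC[[x,y,z]]$ be non-units
such that
$$
e=\dim_{\CC}\CC[[x,y,z]]/(x,F,G)
$$
is finite. Let $\xi,\eta,\zeta\in\KK$ have positive orders, and
suppose that $J=J(\xi,\eta,\zeta)\ne0$. Then
$$
4\,v\big(F(\xi,\eta,\zeta)\big)\,v\big(G(\xi,\eta,\zeta)\big)
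\le e\,\big(v(J)-v(\xi)\big)^2.
$$
\end{proposition}

\begin{proof}
Neither $F$ nor $G$ is divisible by $x$. After a linear change of
$y,z$ (and the same change of $\eta,\zeta$) and multiplication by
units, we may assume that $F$ and $G$ are Weierstrass polynomials in
$z$. Let $R\in\CC[[x,y]]$ be their resultant. Then $R(0,y)$ is the
determinant of multiplication by $G$ on the free $\CC[[y]]$-module
$\CC[[x,y,z]]/(x,F)$. The cokernel has length $e$, so $R(0,y)$ has
order $e$. Hence $R$ is a unit times a Weierstrass polynomial
$P(x,y)$ of degree $e$ in $y$. Over $\KK$ we factor
$$
F(\xi,\eta,z)=\prod_i(z-\alpha_i),\qquad
G(\xi,\eta,z)=\prod_j(z-\beta_j),\qquad
P(\xi,y)=\prod_{k=1}^{e}(y-\gamma_k).
$$
All the roots have positive order, because all the non-leading
coefficients do. Put $b_i=v(\zeta-\alpha_i)$ and
$c_j=v(\zeta-\beta_j)$. Choose $\alpha$ among all the $\alpha_i$ and
$\beta_j$, and $\gamma$ among the $\gamma_k$, so that
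$$
m_z=v(\zeta-\alpha)\qquad\text{and}\qquad m_y=v(\eta-\gamma)
$$
are as large as possible.

A derivation of $\KK$ that kills the coefficients of a monic
polynomial also kills its roots: differentiate the minimal polynomial
of a root over the kernel of the derivation. The derivation
$J(\xi,\,\cdot\,,\zeta-\alpha)$ kills all power series in $\xi$, so
it kills $\gamma$. The derivation $J(\xi,\eta,\,\cdot\,)$ kills all
power series in $\xi$ and $\eta$, so it kills $\alpha$. Therefore
$$
J(\xi,\eta-\gamma,\zeta-\alpha)=J(\xi,\eta,\zeta-\alpha)=J,
$$
and \eqref{equation-Jacobian} gives
$$
m_y+m_z\le v(J)-v(\xi).
$$
In particular, $m_y$ and $m_z$ are finite. On the other hand,
$R(\xi,\eta)=\prod_{i,j}(\alpha_i-\beta_j)$, so
$$
e\,m_y\geq v\big(R(\xi,\eta)\big)\geq\sum_{i,j}\min(b_i,c_j)
\geq\sum_{i,j}\frac{b_ic_j}{m_z}
=\frac{v\big(F(\xi,\eta,\zeta)\big)\,v\big(G(\xi,\eta,\zeta)\big)}{m_z}.
$$
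The claim follows from $4m_ym_z\le(m_y+m_z)^2$.
\end{proof}

\section{Birational super-rigidity.}
\label{section-rigidity}

We now prove Theorem~B and deduce Theorem~A.

Let $\pi:X\to\PP^3$ be a nodal sextic double solid with branch
surface $S$, and let $\MMM\subset|-nK_X|$ be movable. Suppose that
Theorem~B fails for $\MMM$. Then there are a birational morphism
$f:W\to X$ with $W$ smooth and an $f$-exceptional prime divisor $E$
such that $\ord_E(\MMM)>na$, where $a=a(E)\geq1$. We will show that
$f(E)$ can be neither a point nor a curve.

Take general members $D_1,D_2\in\MMM$, and then a general point
$q\in E$. Put $o=f(q)$, and let $F$ and $G$ be local equations of
$D_1$ and $D_2$ at $o$. Choose local coordinates $t,s_1,s_2$ at $q$
with $E=\{t=0\}$. Pulling back by $f$, we regard germs of holomorphic
functions at $o$ as elements of $\CC[[t,s_1,s_2]]\subset\KK$. Then
$v$ is the order of vanishing along $E$, and
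\begin{equation}
\label{equation-non-canonical} v(F)=v(G)>na.
\end{equation}
A local generator of the canonical sheaf of $X$ vanishes to order $a$
along $E$. In particular, if $X$ is smooth at $o$ and $x,y,z$ are
local coordinates there, then
\begin{equation}
\label{equation-discrepancy} v\big(J(x,y,z)\big)=a+1.
\end{equation}

Suppose first that $f(E)=o$. Let $H\in|-K_X|$ be the preimage of a
general plane through $\pi(o)$, and let $x$ be a local equation of
$H$ at $o$. Then $v(x)\geq1$. Such surfaces have only finitely many
points in common, so $H\cap D_1\cap D_2$ is finite. As $X$ is
Cohen--Macaulay, we obtain
\begin{equation}
\label{equation-Bezout}
\dim_{\CC}\widehat{\OOO}_{X,o}/(x,F,G)\le H\cdot D_1\cdot D_2=2n^2.
\end{equation}

\begin{lemma}
\label{lemma-smooth-point} The divisor $E$ is not contracted to a
smooth point of $X$.
\end{lemma}

\begin{proof}
Otherwise $H$ is smooth at $o$, because a general plane through
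$\pi(o)$ is not tangent to $S$ there. Complete $x$ to local
coordinates $x,y,z$. Proposition~\ref{proposition-resultant},
\eqref{equation-discrepancy}, and \eqref{equation-Bezout} give
$$
4v(F)v(G)\le2n^2\big(a+1-v(x)\big)^2\le2n^2a^2,
$$
contrary to \eqref{equation-non-canonical}.
\end{proof}

\begin{lemma}
\label{lemma-node} The divisor $E$ is not contracted to a node of
$X$.
\end{lemma}

\begin{proof}
Otherwise $o$ is a simple double point of both $X$ and $H$. By the
Morse lemma with the parameter $x$, after multiplying $x$ by a unit,
we can write the germ of $X$ at $o$ as
$$
zw=x^2+y^2.
$$
Replacing $(y,z)$ by $(y+\lambda w,\,z+2\lambda y+\lambda^2w)$
preserves this equation. Taking $\lambda\in\CC$ general, we may
assume that $v(z)\le v(y)$ and $v(z)\le v(w)$. The equation then
gives $v(z)\le v(x)$. Hence the elements
$$
\zeta=\sqrt{z},\qquad\xi=x/\zeta,\qquad\eta=y/\zeta
$$
of $\KK$ have positive orders, and
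$(x,y,z,w)=(\xi\zeta,\,\eta\zeta,\,\zeta^2,\,\xi^2+\eta^2)$.

The canonical sheaf of $X$ is generated at $o$ by
$dx\wedge dy\wedge dz/z$. Therefore
$J(x,y,z)/z=2\zeta J(\xi,\eta,\zeta)$ has order $a+1$. Together with
\eqref{equation-Jacobian}, this gives
$$
0<v\big(J(\xi,\eta,\zeta)\big)-v(\xi)=a+1-v(x)\le a.
$$

Write $F$ as a power series in $x,y,z,w$, put
$$
\tilde F=F(x_1z_1,\,y_1z_1,\,z_1^2,\,x_1^2+y_1^2)\in\CC[[x_1,y_1,z_1]],
$$
and define $\tilde G$ in the same way. Then
$\tilde F(\xi,\eta,\zeta)=F$ and $\tilde G(\xi,\eta,\zeta)=G$ in
$\KK$. On the plane $x_1=0$, this substitution is the quotient map by
$\pm1$ onto the germ $H=\{x=0,\ zw=y^2\}$. It is finite of degree
two, so it doubles local intersection numbers of Cartier divisors.
Thus \eqref{equation-Bezout} yields
$$
\dim_{\CC}\CC[[x_1,y_1,z_1]]/(x_1,\tilde F,\tilde G)
=2\dim_{\CC}\widehat{\OOO}_{H,o}/(F,G)\le4n^2.
$$
Applying Proposition~\ref{proposition-resultant} to $\tilde F$ and
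$\tilde G$, we get $4v(F)v(G)\le4n^2a^2$, contrary to
\eqref{equation-non-canonical}.
\end{proof}

Consequently, $C=f(E)$ is a curve and $o$ is a general point of it.
Let $\mu$ be the multiplicity of a general member of $\MMM$ along
$C$.

\begin{lemma}
\label{lemma-multiplicity} We have $\mu>n$.
\end{lemma}

\begin{proof}
Choose local coordinates $x,y,z$ at $o$ with $C=\{x=y=0\}$. For every
germ $\Phi$ at $o$ we have
$J(\Phi,y,z)=J(x,y,z)\,\partial\Phi/\partial x$. Since $v(y)\geq1$,
it follows from \eqref{equation-Jacobian} and
\eqref{equation-discrepancy} that
$v(\partial\Phi/\partial x)\geq v(\Phi)-a$. The same holds for
$\partial/\partial y$. Some derivative of $F$ of order $\mu$ in $x$
and $y$ does not vanish at $o$. Hence $v(F)\le\mu a$, and
\eqref{equation-non-canonical} gives the claim.
\end{proof}

\begin{lemma}
\label{lemma-line} We have $-K_X\cdot C=1$, so that $\pi$ maps $C$
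isomorphically onto a line $L\subset\PP^3$.
\end{lemma}

\begin{proof}
This follows from
$2n^2=-K_X\cdot D_1\cdot D_2\geq\mu^2(-K_X\cdot C)$ and $\mu>n$.
\end{proof}

\begin{lemma}
\label{lemma-line-in-S} The surface $S$ contains $L$.
\end{lemma}

\begin{proof}
Suppose not. Then $\pi^{-1}(L)=C\cup C'$, where $C'\ne C$ is the
image of $C$ under the covering involution. Since $L\cdot S=6$, the
line $L$ passes through $k\le3$ nodes of $S$.

Let $\Pi$ be a general plane containing $L$. The curve $\Pi\cap S$ is
smooth away from $L$ by Bertini's theorem. At the finitely many
points of $L\cap S$, the plane $\Pi$ is tangent neither to $S$ (at a
smooth point) nor to the tangent cone of $S$ (at a node). Hence the
singularities of the surface $T=\pi^{-1}(\Pi)$ are exactly $k$ simple
double points, each lying on both $C$ and $C'$. The minimal
resolution of $T$ has trivial canonical class. On it, the proper
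transform of the smooth rational curve $C$ is a $(-2)$-curve that
meets each of the $k$ exceptional $(-2)$-curves transversally at one
point. The same holds for $C'$. Thus, on $T$,
$$
C^2=C'^2=-2+\frac k2<0,\qquad C+C'\sim-K_X|_T.
$$

Write $D_1|_T=mC+m'C'+\Delta$, where $\Delta$ is effective and
contains neither $C$ nor $C'$. Then $\max(m,m')\geq\mu>n$. By
symmetry we may assume that $m\geq m'$. We obtain the contradiction
$$
n=D_1\cdot C'\geq m(C+C')\cdot C'-(m-m')C'^2\geq m>n.
$$
\end{proof}

\begin{lemma}
\label{lemma-line-not-in-S} The surface $S$ cannot contain $L$.
\end{lemma}

\begin{proof}
Suppose that it does, and take a point $p\in C$ such that $S$ is
smooth at $\pi(p)$. Let $\ell$ be a general line through $\pi(p)$ in
the tangent plane to $S$ at this point. Such lines sweep out a plane,
so $\ell$ lies neither in $S$ nor in the image of the base locus of
$\MMM$. Hence a general $D\in\MMM$ contains no component of the curve
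$\Gamma=\pi^{-1}(\ell)$. The equation of $S$ restricted to $\ell$ has
a multiple root at $\pi(p)$, so $\Gamma$ is singular at $p$.
Therefore
$$
2n=D\cdot\Gamma\geq\mult_p(D)\mult_p(\Gamma)\geq2\mu,
$$
contrary to Lemma~\ref{lemma-multiplicity}.
\end{proof}

Lemmas~\ref{lemma-line-in-S} and \ref{lemma-line-not-in-S} contradict
each other. This proves Theorem~B.

Finally, suppose that $X$ is $\QQ$-factorial. The $3$-fold $X$ is a
hypersurface of degree $6$ in $\PP(1,1,1,1,3)$ that misses the
singular point of this space. By the Lefschetz theorem, the Picard
group of such a hypersurface is generated by
$\OOO_X(1)=\OOO_X(-K_X)$ (see Theorem~3.7 in \cite{Mo75}). The local
class group of a node embeds in that of its completion, which is
$\ZZ$. It is thus torsion free, so every $\QQ$-Cartier Weil divisor
on $X$ is Cartier. Hence $\Cl(X)=\ZZ K_X$, and Theorem~A follows from
Theorem~B and Proposition~\ref{proposition-Noether-Fano}.

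\end{document}
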